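\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Certifying Steady States of Rapidly Mixing Chains in Subpolynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that bounds local expectation values in the steady states of one-dimensional Lindbladians, and we prove how fast its bounds converge. It replaces the optimization over reduced density matrices by a single stationarity constraint, built as a matrix product operator. The bounds are valid for every chain. If the chain is rapidly mixing in the presence of a reference system, they reach precision $\epsilon$ in time $\exp[\sqrt{\log(1/\epsilon)}\,\mathrm{poly}(\log\log(1/\epsilon))]$. This grows more slowly than any power of $1/\epsilon$, whereas the reduced-density-matrix relaxation can require such a power. Translation invariance, detailed balance, weak coupling and on-site noise are not assumed. The proof shows that rapid mixing forces the evolution to have low rank to very high accuracy. The square root is optimal under the exponential time hypothesis.
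\end{abstract}

\maketitle

\paragraph{Introduction.---} An open many-body system usually forgets how it was prepared, and what remains to be predicted is its steady state. Away from equilibrium there is no formula for this state. It is defined by a linear equation whose size is exponential in the number of particles. Controlled predictions are nevertheless needed, both to test dissipative quantum devices and to decide where such devices can outperform a classical computer.

In one dimension, the standard tools are matrix product operators (MPOs)~\cite{zwolak,verstraete,cui}, which in general come without error bars. Convex relaxations supply rigorous ones~\cite{mortimer,robichon,friasacin,cho}. The scheme of Fr\'ias P\'erez and Ac\'in~\cite{friasacin} is a semidefinite program (SDP) for the reduced state of $k$ sites. Its authors observe fast convergence in $k$ numerically, and they ask how this convergence is related to the properties of the Lindbladian. For classical spins, Fawzi and Fawzi proved that the analogous linear programs converge exponentially under rapid mixing~\cite{fawzi}. A window of $k$ sites has a cost exponential in $k$, however, so exponential convergence still makes an error $\epsilon$ cost a power of $1/\epsilon$.

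To our knowledge, a power of $1/\epsilon$ is also the best guarantee of any method for general rapidly mixing chains. It is obtained by simulating the light cone of the observable~\cite{smid}. Other results use additional structure, such as single-site noise~\cite{facelli,shao,wei} or detailed balance with further locality conditions, which gives steady states of subpolynomial bond dimension~\cite{firanko}. Subpolynomial bond dimensions are also known for evolution over a fixed time~\cite{kuwahara,mackay}. Those constructions include unitary dynamics, so their cost is exponential in the evolution time, and reaching the steady state takes a time of order $\log(1/\epsilon)$.

In this work, we show that rapid mixing by itself allows certification at a cost subpolynomial in $1/\epsilon$. The main new ingredient is a bound on the information that survives the evolution, which limits the bond dimension at all times. We then give examples, one of which shows that the SDP of Ref.~\cite{friasacin} cannot match this scaling, and we prove that the scaling is essentially optimal. We begin by fixing the setting.

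\paragraph{Master equations and rapid mixing.---} We consider qudits of dimension $d$ on the sites of $\mathbb{Z}$, with $d\rho/dt=\cL(\rho)$ and $\cL=\sum_n\cL_n$. Each $\cL_n$ is a Lindbladian on the bond $(n,n+1)$ and may depend on $n$. Time is measured in units in which $\|\cL_n\|_\diamond\le1$. Longer finite ranges and ladders reduce to this case by grouping sites. We write $\cL_\Lambda$ for the sum of the terms supported inside $\Lambda$. An unlabeled norm is the operator norm or, for a map, the norm that it induces, and $\|\cdot\|_\alpha$ is the Schatten norm.

A steady state $\rho_s$ satisfies
\begin{equation}\label{eq:stat}
\Tr\big(\cL^\dagger(X)\rho_s\big)=0
\end{equation}
for every local $X$. We call the chain \emph{rapidly mixing} if there are a state $\omega$ and constants $C,a,\gamma>0$ such that
\begin{equation}\label{eq:mix}
\big\|e^{t\cL^\dagger}(X)-\openone\otimes\omega(X)\big\|\le C|A|^a e^{-\gamma t}\|X\|
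\end{equation}
for all $t\ge0$, all intervals $A$, and all $X$ supported on $A$ and an arbitrary finite reference system. Both the evolution and $\omega$ act trivially on the reference. This is the completely bounded form of local rapid mixing~\cite{cubitt}. Implicit constants below depend only on $d,C,a,\gamma$ and on the size of the support of the observable.

\paragraph{Bounds from a single constraint.---} Let $O$ be a local observable with $\|O\|\le1$. Let $k$ be a multiple of three, and let $\Lambda$ be an interval of $k$ sites whose middle third contains the support of $O$. Put $h=\lceil\log_2k\rceil$. For any Hermitian $X$ on $\Lambda$, the operator $O_X=O+\cL^\dagger(X)$ acts on $k+2$ sites and has the same steady-state value as $O$. Define
\begin{equation}\label{eq:cert}
m=\frac{\Tr O_X}{d^{k+2}},\qquad \Delta=\big[\Tr(O_X-m)^{2h}\big]^{1/(2h)}.
\end{equation}
Since $\Delta\ge\|O_X-m\|$, every steady state obeys
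\begin{equation}\label{eq:valid}
|\Tr(O\rho_s)-m|\le\Delta .
\end{equation}
If $X$ is an MPO, both numbers are exact one-dimensional contractions.

It remains to find a good $X$. As in the dual argument of Ref.~\cite{fawzi}, we aim at the time integral of the evolved observable. Set $M=2^{4h}$, $t=k/90$, $\delta=t/M$ and $\cE=\id+\delta\cL_\Lambda^\dagger$. The target is
\begin{equation}\label{eq:Xstar}
X_*=\delta\sum_{j=0}^{M-1}\cE^j(O)=\delta\prod_{i=0}^{4h-1}\big(\id+\cE^{2^i}\big)(O).
\end{equation}
The superoperator $\cE_0=\cE$ is an MPO of constant bond dimension. We obtain $\cE_{i+1}$ by compressing $\cE_i^2$ to bond dimension
\begin{equation}\label{eq:chi}
\chi=\big\lceil\exp(\sqrt{k}\,h^3)\big\rceil
\end{equation}
with the standard sweep of singular value decompositions~\cite{oseledets}. Such repeated squaring is familiar from thermal tensor networks~\cite{xtrg}. Finally, we take for $X$ the Hermitian part of $\delta(\id+\cE_{4h-1})\cdots(\id+\cE_0)(O)$, with no further compression, and evaluate Eq.~\eqref{eq:cert}.

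\begin{theorem}\label{thm:main}
For every chain, the algorithm returns an interval satisfying Eq.~\eqref{eq:valid} after $\exp[\cO(\sqrt{k}\log^5k)]$ arithmetic operations. If the chain is rapidly mixing, there are constants $c>0$ and $k_0$ such that $\Delta\le e^{-ck}$ for all $k\ge k_0$. A certified precision $\epsilon$ therefore costs
\begin{equation}\label{eq:cost}
\exp\Big[\cO\Big(\sqrt{\log(1/\epsilon)}\,\big(\log\log(1/\epsilon)\big)^5\Big)\Big].
\end{equation}
\end{theorem}

Three features are worth noting. (i) The algorithm does not use $C$, $a$ or $\gamma$. Mixing is needed only to prove that the interval is narrow. (ii) The interval holds for every finite chain or ring that contains the same $k+2$ sites and terms, and for the infinite chain. (iii) The constraint defined by $X$ is among those imposed in Ref.~\cite{friasacin} on $k+2$ sites, so our interval contains the one found there. Theorem~\ref{thm:main} thus also proves that this SDP converges exponentially under rapid mixing. Our gain is that an exponentially small error in $k$ no longer has an exponential cost.

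Validity has been shown above. The cost follows because $O_X$ has bond dimension $\chi^{\cO(h)}$, so that the trace in Eq.~\eqref{eq:cert} takes $\chi^{\cO(h^2)}$ operations. The next four sections prove the bound on $\Delta$.

\paragraph{Light cones.---} We need a Lieb-Robinson bound~\cite{poulin,nachtergaele} in the following form. Consider an evolution for a time $t$ under bond Lindbladians of diamond norm at most one. It may be interrupted by finitely many \emph{resets}, each of which replaces one site by the maximally mixed state. Let $A$ be a union of at most two intervals, and let $A_j$ be the set of sites within distance $j$ of $A$.

\begin{lemma}\label{lem:LR}
If $w\ge30t$ is an integer, discarding all terms and resets not contained in $A_w$ changes the Heisenberg evolution of operators on $A$ by at most $e^{-w}$ in completely bounded norm.
\end{lemma}

\begin{proof}
Let $\|X\|=1$, allowing a reference. Let $X_j(s)$ be its evolution with only the terms and resets inside $A_j$, and put $X_{-1}=0$. Resets and bonds disjoint from $A_j$ have no effect on $X_j$. At most four bonds touch $A_j$ without lying inside it, and they annihilate $X_{j-1}$. Duhamel's formula and contractivity give
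\begin{equation}\label{eq:LR}
\|X_{j+1}(t)-X_j(t)\|\le4\int_0^t\|X_j(s)-X_{j-1}(s)\|\,ds .
\end{equation}
The same holds with the full evolution in place of $X_{j+1}$. Iterating bounds the error by $(4t)^{w+1}/(w+1)!$, which is at most $e^{-w}$ because $4e^2<30$.
\end{proof}

We can now check that $X_*$ is a good constraint. Write $\cE=e^{\delta\cL_\Lambda^\dagger}\cG$. The map $\cG$ commutes with $\cL_\Lambda^\dagger$ and fixes $\openone$. Its Taylor series gives $\|\cG-\id\|\le\delta^2k^2\le1/M$, so
\begin{equation}\label{eq:power}
\|\cG^j\|\le e^{j/M},\qquad\|\cE^j\|\le e^{j/M}.
\end{equation}
These bounds also hold when terms are removed from $\cL_\Lambda$. Summing the geometric series in Eq.~\eqref{eq:Xstar} gives
\begin{equation}
O_{X_*}=\cG^Me^{t\cL_\Lambda^\dagger}(O)+(\cL^\dagger-\cL_\Lambda^\dagger)(X_*).
\end{equation}
Let $A$ be the middle third of $\Lambda$, so that $\Lambda=A_w$ with $w=k/3=30t$. By Lemma~\ref{lem:LR} and Eq.~\eqref{eq:mix}, the first term is within $e(e^{-w}+Ck^ae^{-\gamma t})$ of $\omega(O)$.

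For the second term, repeat the recursion~\eqref{eq:LR} for the discrete iterates, with a sum in place of the integral. By Eq.~\eqref{eq:power}, this costs one overall factor $e$. Thus, for $j\le M$, the operator $\cE^j(O)$ is within $e(4t)^w/w!\le e^{1-w}$ of an operator on $A_{w-1}$. The two bonds leaving $\Lambda$ annihilate the latter, and so
\begin{equation}\label{eq:ideal}
\|O_{X_*}-\omega(O)\|\le e\big[(1+2t)e^{-k/3}+Ck^ae^{-\gamma k/90}\big].
\end{equation}

\paragraph{Information retained by the dynamics.---} The main task is to show that the compression loses almost nothing. Equation~\eqref{eq:mix} says that the evolution is close to a map of rank one, but it says nothing about the rank of the remainder. To control the remainder, we bound a R\'enyi mutual information between the input and the output.

Let $\cM$ be a Hermiticity-preserving map with Choi matrix $J=\sum_{ij}|i\rangle\langle j|\otimes\cM(|i\rangle\langle j|)$. Let $\sigma$ be a state whose support contains the outputs of $\cM$, with inverses taken on this support. For $0\le\theta\le1/2$ and $\alpha=1/(1-\theta)$, define
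\begin{equation}\label{eq:F}
F_\theta(\cM|\sigma)=\sup_\tau\big\|S^{-\theta/2}\tau^{1/2}J\tau^{1/2}S^{-\theta/2}\big\|_\alpha ,
\end{equation}
where $S=\tau\otimes\sigma$ and $\tau$ runs over full-rank states of the first factor. For a channel, $\theta^{-1}\log F_\theta$ minimized over $\sigma$ is the sandwiched R\'enyi mutual information~\cite{gupta}. We denote by $u_W$ the maximally mixed state of a system $W$ of dimension $d_W$, and we use the following facts.

(F1) $F_\theta(\cdot|\sigma)$ is a norm, and $F_0$ is the diamond norm. If $\cM$ and $\cM'-\cM$ are completely positive (CP), then $F_\theta(\cM|\sigma)\le F_\theta(\cM'|\sigma)$. The channel that always outputs $\sigma$ has $F_\theta=1$. All of this follows from the definition.

(F2) For CP maps, $F_\theta(\cM_1\otimes\cM_2|\sigma_1\otimes\sigma_2)=F_\theta(\cM_1|\sigma_1)F_\theta(\cM_2|\sigma_2)$. Indeed, $F_\theta$ is the completely bounded $1\to\alpha$ norm of $\sigma^{-\theta/2}\cM(\cdot)\sigma^{-\theta/2}$, and this norm is multiplicative on CP maps~\cite{djkr,gupta}.

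(F3) For a channel $\Phi$ with output $BW$,
\begin{align}
F_\theta(\Tr_W\Phi|\Tr_W\sigma)&\le F_\theta(\Phi|\sigma),\\
F_\theta(\Phi|\sigma_B\otimes u_W)&\le d_W^{2\theta}F_\theta(\Tr_W\Phi|\sigma_B).
\end{align}
The first line is data processing~\cite{beigi}. For the second, any $Y\ge0$ obeys $Y\le d_W(\Tr_WY)\otimes\openone$. Operator monotonicity of $x^{\alpha-1}$ then gives $\|Y\|_\alpha\le d_W^\theta\|\Tr_WY\|_\alpha$, and $u_W^{-\theta}$ supplies the other factor $d_W^\theta$.

(F4) For $S>0$ and any $Y$, the function $\theta\mapsto\|S^{-\theta/2}YS^{-\theta/2}\|_{1/(1-\theta)}$ is log-convex on $[0,1]$~\cite{beigi}. Hence $F_{\lambda\theta}(\cM|\sigma)\le\|\cM\|_\diamond^{1-\lambda}F_\theta(\cM|\sigma)^\lambda$ for $0<\lambda<1$.

(F5) If $\bar\sigma\ge\sigma/2$, then $F_\theta(\cM|\bar\sigma)\le2^\theta F_\theta(\cM|\sigma)$. This holds because $\sigma^\theta\le(2\bar\sigma)^\theta$ implies $\|\bar\sigma^{-\theta/2}\sigma^{\theta/2}\|^2\le2^\theta$.

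These facts let us improve a crude bound on $F_\theta$ at the price of slightly lowering $\theta$.

\begin{lemma}\label{lem:transfer}
Let $\Phi$ and $\Psi$ be channels with the same input and with outputs $BW$ and $B$, and let $\|\Tr_W\Phi-\Psi\|_\diamond\le\eta$. Suppose that $F_\theta(\Phi|\sigma)\le G$ and $F_\theta(\Psi|\sigma')\le G'$, where $\sigma$ has full rank and $1\le G'\le G$. Put $\bar\sigma=(\Tr_W\sigma+\sigma')/2$. Then, for $0<\lambda<1$,
\begin{equation}
F_{\lambda\theta}(\Phi|\bar\sigma\otimes u_W)\le(2d_W^2)^\theta\big(G'+2G\eta^{1-\lambda}\big).
\end{equation}
\end{lemma}

\begin{proof}
By (F3) and (F5), $F_\theta(\Psi|\bar\sigma)\le2^\theta G'$ and $F_\theta(\Tr_W\Phi-\Psi|\bar\sigma)\le2^{\theta+1}G$. By (F4), the same two maps have $F_{\lambda\theta}$ at most $2^\theta G'$ and $2^{\theta+1}G\eta^{1-\lambda}$. Add these bounds and restore $W$ with (F3).
\end{proof}

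\begin{lemma}\label{lem:renyi}
For a rapidly mixing chain, there are $T=\cO(h)$, $\theta=\Omega(h^{-2})$ and a full-rank state $\sigma$ on $\Lambda$ such that $F_\theta(e^{T\cL_\Lambda}|\sigma)\le2$.
\end{lemma}

\begin{proof}
Choose $T=\cO(h)$, and then an integer $w=\cO(h^2)$ with $w\ge30T$, such that
\begin{align}
8e^{d^4T}(2e^{-w})^{1/h}&\le1,\label{eq:c1}\\
2e^{-w}+Ck^ae^{-\gamma T}&\le28^{-h}.\label{eq:c2}
\end{align}
Define $\theta_0$ by $(2d^{8w+8})^{\theta_0}=5/4$, and set $\lambda=1-1/h$ and $\theta_j=\lambda^{2j}\theta_0$. For an interval $I\subseteq\Lambda$, let $\mathcal F_I$ be the family of evolutions under $\cL_I$ for time $T$, interrupted by any finite number of resets of the two end sites.

We claim that if $|I|\le2^j$ with $j\le h$, then there is a single full-rank state $\sigma_I$ with $F_{\theta_j}(\Phi|\sigma_I)\le2$ for all $\Phi\in\mathcal F_I$. The lemma follows, since $\theta_h\ge\theta_0/16$.

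If $|I|\le4w+4$, the claim holds with $\sigma_I=u_I$, by (F3) with $W=I$. This covers $j=0$. For the induction step, let $4w+4<|I|\le2^{j+1}$. Split $I$ into halves $I_1,I_2$ at a bond $(n,n+1)$, and fix $\Phi\in\mathcal F_I$. We proceed in three steps.

\emph{A crude bound.} Let $\mathcal D$ reset both $n$ and $n+1$. Its Choi matrix is $\openone/d^2$, while that of $\cL_n$ has norm at most $d^2$. Therefore $d^4\mathcal D-\cL_n$ is CP. Let $\tilde\Phi$ be obtained from $\Phi$ by replacing $\cL_n$ with $d^4\mathcal D$ in the generator. The Dyson series in $d^4\mathcal D-\cL_n$ shows that $\tilde\Phi-\Phi$ is CP. The Dyson series in $d^4\mathcal D$ writes $\tilde\Phi$ as a positive combination, of total weight $e^{d^4T}$, of products $\Phi_1\otimes\Phi_2$ with $\Phi_i\in\mathcal F_{I_i}$. By (F1), (F2) and the induction hypothesis,
\begin{equation}
F_{\theta_j}(\Phi|\sigma_{I_1}\otimes\sigma_{I_2})\le4e^{d^4T}.
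\end{equation}

\emph{Removing the cost of the cut.} Let $W$ consist of the $w+1$ sites on each side of the cut. Let $\Psi$ be $\Phi$ with $\cL_n$ deleted and with $W$ traced out. Applying Lemma~\ref{lem:LR} to both evolutions, with $A=I\setminus W$, gives $\|\Tr_W\Phi-\Psi\|_\diamond\le2e^{-w}$. By (F2) and (F3), $\Psi$ has $F_{\theta_j}\le4$ relative to $\Tr_W(\sigma_{I_1}\otimes\sigma_{I_2})$. Lemma~\ref{lem:transfer} and Eq.~\eqref{eq:c1} then provide a state relative to which $F_{\lambda\theta_j}(\Phi)\le\frac54(4+1)<7$.

\emph{Using mixing.} Now let $W$ consist of the $w+1$ sites at each end of $I$, and let $\Psi$ always output the marginal of $\omega$ on $A=I\setminus W$. On $A_w$, the evolution $\Phi$ has no resets and has the same terms as the infinite chain. Lemma~\ref{lem:LR} and Eqs.~\eqref{eq:mix} and~\eqref{eq:c2} give $\|\Tr_W\Phi-\Psi\|_\diamond\le28^{-h}$. Lemma~\ref{lem:transfer}, with $G=7$ and $G'=1$, provides a state $\sigma_I$ such that
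\begin{equation}
F_{\theta_{j+1}}(\Phi|\sigma_I)\le\tfrac54\big(1+\tfrac{14}{28}\big)<2 .
\end{equation}
None of the states constructed depends on $\Phi$, so the induction is complete.
\end{proof}

\paragraph{Low rank of the evolution.---} A channel that transmits few bits can still have a large rank. We show that this is no longer true, up to a small error, once the channel is applied twice.

\begin{theorem}\label{thm:rank}
For a rapidly mixing chain, let $T=\cO(\log k)$ and $\theta=\Omega(1/\log^2k)$ be as in Lemma~\ref{lem:renyi}. For every $K\ge2$ and every integer $p\ge1$, the map $e^{2pT\cL_\Lambda^\dagger}$ is within $(25K^{-\theta})^p$ of a map of rank at most $p\lceil K^6\rceil$.
\end{theorem}

\begin{proof}
Let $\Phi=e^{T\cL_\Lambda}$, with Choi matrix $J$. We first smooth $\Phi$, as is done for the max-information in channel simulation~\cite{fang}. We seek a map $\cM$ close to $\Phi$ whose Choi matrix satisfies
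\begin{equation}\label{eq:dom}
-K\openone\otimes\sigma\le J'\le K\openone\otimes\sigma .
\end{equation}
The distance $\|\Phi-\cM\|_\diamond$ is the maximum over states $\tau$ of
\begin{equation}
f(\tau,J')=\|\tau^{1/2}(J-J')\tau^{1/2}\|_1 .
\end{equation}
This function is convex in $J'$. It is concave in $\tau$, since it is the maximum of $\Tr Y(J-J')$ over $-\tau\otimes\openone\le Y\le\tau\otimes\openone$. By the minimax theorem and continuity, it suffices to find a suitable $J'$ separately for each full-rank $\tau$.

Put $S=\tau\otimes\sigma$ and $\rho=\tau^{1/2}J\tau^{1/2}$. Duality of the trace norm gives
\begin{equation}
\min_{J'}f=\max_{Y=Y^\dagger,\ \|Y\|\le1}\big[\Tr(Y\rho)-Ky\big],
\end{equation}
where $y=\|S^{1/2}YS^{1/2}\|_1$. H\"older's inequality, Lemma~\ref{lem:renyi} and (F4) give
\begin{equation}
\Tr(Y\rho)\le2\|S^{\theta/2}YS^{\theta/2}\|_{1/\theta}\le2y^\theta .
\end{equation}
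The quantity $2y^\theta-Ky$ is positive only if $y^{1-\theta}<2/K$, and it is then at most $4K^{-\theta}$. Hence there is an $\cM$ satisfying Eq.~\eqref{eq:dom} with $\|\Phi-\cM\|_\diamond\le\beta=4K^{-\theta}$.

Next, write $J'=(\openone\otimes\sigma^{1/2})N(\openone\otimes\sigma^{1/2})$ with $\|N\|\le K$. Then
\begin{equation}\label{eq:Mdag}
\cM^\dagger(X)=\big(\Tr_2[N(\openone\otimes\sigma^{1/2}X\sigma^{1/2})]\big)^{\mathsf T}.
\end{equation}
Introduce the Hilbert space norm $\|X\|_\sigma=\|\sigma^{1/4}X\sigma^{1/4}\|_2$. H\"older's inequality gives $\|X\|_\sigma\le\|X\|$ and
\begin{equation}\label{eq:up}
\|\cM^\dagger(X)\|\le K\|\sigma^{1/2}X\sigma^{1/2}\|_1\le K\|X\|_\sigma .
\end{equation}
By Eq.~\eqref{eq:Mdag}, the Hilbert-Schmidt norm of $\cM^\dagger$ as an operator on this Hilbert space is
\begin{equation}
\big\|(\sigma^{\mathsf T}\otimes\sigma)^{1/4}N(\sigma^{\mathsf T}\otimes\sigma)^{1/4}\big\|_2\le K .
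\end{equation}
Keeping its $r=\lceil K^6\rceil$ largest singular values therefore leaves a remainder $\cM_2$ with $\|\cM_2(X)\|_\sigma\le Kr^{-1/2}\|X\|_\sigma$. Equation~\eqref{eq:up} then gives $\|\cM^\dagger\cM_2\|\le1/K$.

It follows that $\cZ=e^{2T\cL_\Lambda^\dagger}$ splits as $\cZ_1+\cZ_2$, where $\cZ_1=\cM^\dagger(\cM^\dagger-\cM_2)$ has rank at most $r$ and
\begin{equation}
\|\cZ_2\|\le2\beta+\beta^2+K^{-1}\le25K^{-\theta}.
\end{equation}
Finally, $\cZ^p-\cZ_2^p=\sum_{i<p}\cZ^i\cZ_1\cZ_2^{p-1-i}$ has rank at most $pr$.
\end{proof}

\paragraph{Bond dimension at all times.---} Theorem~\ref{thm:rank} concerns a cut in time, while an MPO requires a low Schmidt rank across each cut in space. We now relate the two. Let $\|\cdot\|_F$ be the Frobenius norm of a superoperator on $\Lambda$, written as a matrix in an orthonormal product basis of operators. It agrees with the induced norm up to a factor $d^k$.

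\begin{lemma}\label{lem:bond}
Let the chain be rapidly mixing, $k\le P\le k^2$ and $j\le M$. For every cut, $\cE^j$ is within $e^{-P}$ in Frobenius norm of a superoperator with Schmidt rank $\exp[\cO(\sqrt P\,h^2)]$ across that cut.
\end{lemma}

\begin{proof}
It suffices to reach the error $e^{\cO(k)-P}$, because the prefactor is removed by increasing $P$ by a constant factor. Put $\ell=\lceil\sqrt P\rceil$. If $\ell\ge k$, there is nothing to prove.

\emph{Short times.} We use the counting argument of Arad, Kitaev, Landau and Vazirani~\cite{aklv}. Take $\ell$ consecutive bonds that include the cut, and multiply the term on each such bond $b$ by a variable $y_b$. By Eq.~\eqref{eq:power}, the part of $\cE^j$ of total degree $s$ has norm at most $e(j\delta\ell)^s/s!$ at $y_b=1$. Discarding the degrees above $s_0=\lceil e^2j\delta\ell+P\rceil+1$ changes $\cE^j$ by at most $e^{-P}$.

At most $(s_0+1)^\ell$ monomials remain. In each of them, some variable $y_b$ has degree $r\le s_0/\ell$. Let $\mathcal A$ and $\mathcal B$ be the sums of the terms to the left and to the right of this bond. They commute, and they depend on disjoint sets of variables. The coefficient of $y_b^r$ is a linear combination of at most $(M+1)^{2r+2}$ words
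\begin{equation}
\mathcal A^{i_0}\mathcal B^{l_0}\cL_b^\dagger\,\mathcal A^{i_1}\mathcal B^{l_1}\cdots\cL_b^\dagger\,\mathcal A^{i_r}\mathcal B^{l_r}.
\end{equation}
Each $\cL_b^\dagger$ is a sum of at most $d^4$ product maps, and extracting the coefficient of the other variables preserves the product form. Moving from $b$ to the given cut multiplies the Schmidt rank by at most $d^{4\ell}$. The total Schmidt rank is thus at most
\begin{equation}\label{eq:short}
(s_0+1)^\ell\,\big[d^2(M+1)\big]^{2s_0/\ell+2}\,d^{4\ell},
\end{equation}
whose logarithm is $\cO[(j\delta+\sqrt P)h]$. Put $j_0=\lceil2\ell T/\delta\rceil$. Since $j_0\delta=\cO(\sqrt P\,h)$, this proves the lemma for $j\le2j_0$.

\emph{Long times.} For $j>2j_0$, write $\cE^j=\cH\,\cE^{j-2j_0}\cH$ with $\cH=\cE^{j_0}$. By Eq.~\eqref{eq:power}, $\cH$ equals $e^{2\ell T\cL_\Lambda^\dagger}$ composed with a map of norm at most $e$. Apply Theorem~\ref{thm:rank} with $p=\ell$ and $\theta\log K=4+P/\ell$. It shows that $\cH$ is within $e^{1-P}$ of a matrix $\cH'$ of rank $r\le\exp[\cO(\sqrt P\,h^2)]$.

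Choose $r$ columns of $\cH'$ that span the largest volume, as in Ref.~\cite{goreinov}. By Cramer's rule, $\cH'=\cH'QZ$, where $Q$ selects these columns and the entries of $Z$ have modulus at most one. The same argument for rows gives $\cH'=Z'Q'\cH'$. All of these matrices have norm $e^{\cO(k)}$, so
\begin{equation}
\cE^j=\cH\,\big[QZ\,\cE^{j-2j_0}Z'Q'\big]\,\cH
\end{equation}
up to an error $e^{\cO(k)-P}$. The bracket has at most $r^2$ nonzero entries in a product basis, so its Schmidt rank is at most $r^2$. Replace both factors $\cH$ by their short-time approximations. Schmidt rank is submultiplicative under composition, and the claim follows.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Take $P$ to be a sufficiently large constant multiple of $kh$. For large $k$, the rank in Lemma~\ref{lem:bond} is below the value $\chi$ of Eq.~\eqref{eq:chi}. If a tensor on $k$ sites is within $\eta$ of Schmidt rank $\chi$ across every cut, the compression sweep changes it by at most $\sqrt k\,\eta$~\cite{oseledets}. The errors $\varepsilon_i=\|\cE_i-\cE^{2^i}\|_F$ therefore obey $\varepsilon_0=0$ and
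\begin{equation}
\varepsilon_{i+1}\le(1+\sqrt k)(2ed^k+\varepsilon_i)\,\varepsilon_i+\sqrt k\,e^{-P}.
\end{equation}
Each step amplifies the error by $e^{\cO(k)}$, but there are only $4h$ steps. The product that defines $X$ also has $4h$ factors, each of norm $e^{\cO(k)}$. Hence
\begin{equation}
\|X-X_*\|\le e^{\cO(kh)-P}\le e^{-k}.
\end{equation}
Together with Eq.~\eqref{eq:ideal}, this gives $\|O_X-\omega(O)\|\le e^{-\Omega(k)}$. Finally,
\begin{equation}
\Delta\le2d^{(k+2)/(2h)}\|O_X-\omega(O)\|,
\end{equation}
and the prefactor is $e^{o(k)}$. This proves Theorem~\ref{thm:main}. Rounding errors of size $e^{-k^2}$ enter in the same way as compression errors, so $\mathrm{poly}(k)$ bits of precision suffice.

\paragraph{Examples.---} Three families illustrate the hypothesis and the comparison with Ref.~\cite{friasacin}. In each case, time can be rescaled to meet our normalization.

\paragraph{Weakly coupled chains.---} Let $\cL=\sum_n(\mathcal K_n+\mathcal V_n)$, with bond Lindbladians $\|\mathcal V_n\|_\diamond\le v$. Suppose that the on-site Lindbladians satisfy $\|e^{t\mathcal K_n}-\Pi_n\|_\diamond\le c_0e^{-gt}$, where $\Pi_n$ replaces site $n$ by a fixed state. The known oscillator-norm argument~\cite{majewski,rouze} applies unchanged with a reference.

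On a finite chain, take $\|X\|=1$ and put $f_n(t)=\|(\id-\Pi_n^\dagger)e^{t\cL^\dagger}(X)\|$. Then $\|\mathcal V_n^\dagger e^{t\cL^\dagger}(X)\|\le v(f_n+f_{n+1})$. Apply Duhamel's formula to the two bonds that touch $n$, and sum over $n$. The sum $f=\sum_nf_n$ satisfies
\begin{equation}
f(t)\le c_0|A|e^{-gt}+4c_0v\int_0^te^{-g(t-s)}f(s)\,ds .
\end{equation}
Thus $f(t)\le c_0|A|e^{-\gamma t}$ with $\gamma=g-4c_0v$, uniformly in the length of the chain. The evolved operator is within $f(t)$ of an operator on the reference alone, and it stays there by contractivity. If $\gamma>0$, Eq.~\eqref{eq:mix} follows with $C=2c_0$ and $a=1$. This covers the dissipative Ising chain studied in Ref.~\cite{friasacin}, at any transverse field and sufficiently small coupling.

\paragraph{A chain with a conserved parity.---} The hypothesis is not limited to that regime. Take the jump operators $\sigma^x_n\sigma^x_{n+1}/\sqrt2$ and $\sigma^z_n/\sqrt2$. The evolution applies the corresponding commuting twirls independently, each with probability $1-e^{-t}$. The $2|A|+1$ twirls that touch $A$ together annihilate every nontrivial Pauli string on $A$, so Eq.~\eqref{eq:mix} holds. Yet $\prod_n\sigma_n^z$ is conserved on every finite chain, and a single spin flip is never forgotten. Theorem~\ref{thm:main} therefore does not require local perturbations of the state to decay globally.

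\paragraph{Noisy voter model.---} Let each qubit be reset at rate one and copy each of its neighbors at rate $\nu$. The copying is described by the jump operators $\sqrt\nu|aa\rangle\langle ab|$ and $\sqrt\nu|bb\rangle\langle ab|$ with $a\ne b$. For small $\nu$, this is a weakly coupled chain. The stationary correlations $c_r=\langle\sigma^z_0\sigma^z_r\rangle$ obey $(1+2\nu)c_r=\nu(c_{r-1}+c_{r+1})$ away from $c_0=1$.

Let $x\in(0,1)$ solve $\nu(x+1/x)=1+2\nu$. The infinite chain has $c_1=x$, whereas the ring of $k$ sites has $c_1=(x+x^{k-1})/(1+x^k)$. Both states are feasible for the $k$-site SDP of Ref.~\cite{friasacin}. The interval returned by that SDP thus has width at least $(1-x^2)x^{k-1}/2$. Reaching precision $\epsilon$ requires a matrix variable of dimension $2^k\ge\epsilon^{-\Omega(1)}$, which is asymptotically larger than every power of the cost~\eqref{eq:cost}.

\paragraph{Optimality.---} The exponential time hypothesis (ETH) implies that 3-SAT with $m$ clauses cannot be decided in time $2^{o(m)}$~\cite{ipz}. It rules out a smaller exponent in Eq.~\eqref{eq:cost}, even for estimates that come with no certificate.

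\begin{theorem}\label{thm:eth}
Assume ETH. There are fixed $d,C,a,\gamma$ such that, for every $\eta>0$, no algorithm computes single-site steady-state values to error $\epsilon$ in time $\exp[\cO(\log^{1/2-\eta}(1/\epsilon))]$ for all chains satisfying Eq.~\eqref{eq:mix}.
\end{theorem}

\begin{proof}
A formula with $m$ clauses fits on $V=\cO(m\log m)$ tape cells. A fixed nondeterministic one-tape machine can accept exactly the satisfiable formulas in this space and in $s=m^2\,\mathrm{polylog}\,m$ steps. For each variable, it guesses a value and carries the label of that variable along the tape, marking the satisfied literals.

Let the basis states of a site be a blank, a tape symbol, or a tape symbol together with a head state. Every site is replaced by a blank at rate one. If site $1$ is blank, a head is created there at rate $\kappa\nu$, where $\kappa\le1$. A new head first moves right over blank sites and writes the formula on sites $1,\dots,V$, using rules that depend on the position. It then runs the machine, moving only onto sites that hold a tape symbol. Every move has rate $\nu$ and is a jump operator between basis states of a bond. We include the initial sweep in $s$. The machine accepts by entering a final state on site $1$, and $O$ is the projector onto that state.

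For a small constant $\nu$, these chains are weakly coupled, with mixing constants independent of the formula and of $\kappa$. Their steady state is that of the classical Markov chain just described. Attach an independent Poisson clock to each transition on the $V$ sites, so that the total rate is $\cO(V)$. From any configuration, with probability $e^{-\cO(V)}$, all sites are blanked within unit time and nothing else happens. The mean time to reach the blank tape is therefore at most some $\tau=e^{\cO(V)}$.

Suppose that the formula is satisfiable. After such a blanking, the next unit of time consists of exactly one accepting run with probability at least $\kappa\nu^{s+1}e^{-\cO(V)}/(s+1)!$. Hence $\langle O\rangle\ge\kappa\mu$, with $\mu=e^{-\cO(s\log s)}$.

Suppose that it is unsatisfiable. A lone head cannot accept, because erasures can only block or destroy it. Excursions from the blank tape begin at rate at most $\kappa$. A second head appears during an excursion with probability at most $\kappa\tau$, and the mean remaining duration is then at most $\tau$. Hence $\langle O\rangle\le\kappa^2\tau^2$.

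Choose $\kappa=e^{-\cO(s\log s)}$ with $\kappa\le\mu/(4\tau^2)$. An estimate with error $\epsilon=\kappa\mu/4$ distinguishes the two cases, and $\log(1/\epsilon)=m^2\,\mathrm{polylog}\,m$. Taking $\kappa$ and $\nu$ to be powers of $1/4$ gives the chain a rational description of size polynomial in $m$. The assumed algorithm would then decide 3-SAT in time $2^{o(m)}$.
\end{proof}

\paragraph{Discussion.---} We have shown that the steady-state values of a rapidly mixing chain can be certified to $n$ digits in time $\exp(n^{1/2+o(1)})$, and that under ETH the exponent $1/2$ is the correct one. The reason is structural. Rapid mixing makes the evolution compressible to an accuracy far beyond the mixing error itself. This also gives one answer to the question raised in Ref.~\cite{friasacin}: mixing controls both the convergence of the bounds and the approximate rank of the semigroup.

Our guarantees are asymptotic. We have not optimized the logarithmic factors, and we have not tested the algorithm numerically. In practice $\chi$ can be chosen freely, since Eq.~\eqref{eq:valid} holds for every $X$. Several questions remain open. Lemma~\ref{lem:renyi} uses the reference system in Eq.~\eqref{eq:mix}, and we do not know whether it can be dropped. The hard instances in Theorem~\ref{thm:eth} are not translation invariant. Finally, our proof is one-dimensional, because it needs every cut to involve a bounded number of terms. It would be interesting to know whether rapid mixing also improves on the light-cone cost $\exp[\cO(\log^D(1/\epsilon))]$~\cite{smid} in dimension $D\ge2$.

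\end{document}
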